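\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\theorembodyfont{\normalfont\itshape}
\newtheorem{Tm}{\normalfont\scshape Theorem}[section]
\newtheorem{Lm}[Tm]{\normalfont\scshape Lemma}
\newtheorem{Cr}[Tm]{\normalfont\scshape Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{Df}[Tm]{\normalfont\scshape Definition}
\newtheorem{Rm}[Tm]{\normalfont\scshape Remark}
\newenvironment{Pf}{\par\noindent{\scshape Proof}\ }{\hspace*{\fill}{\scshape QED}\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\HCK}{\mathcal{H}_{\varphi^3}}

\title{Operads, sums over numberings,\\ and the Hopf algebra of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Laan attached Hopf algebras to a 1-reduced cooperad, described their
characters and the primitive elements of their duals, and recognised the
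Connes-Kreimer Hopf algebra of graphs among them. We give a short,
self-contained proof of these results. A single formula, for the coproduct of
a sum over all numberings, shows that the commutative Hopf algebra exists and
identifies it in the case of graphs. Neither the Milnor-Moore theorem nor the
Connes-Kreimer computation of the Lie algebra of graphs is needed.
\end{abstract}

\section{Introduction}

Connes and Kreimer \cite{CK} organise renormalisation by a coproduct that
contracts subgraphs of a Feynman graph. Van der Laan \cite{vdL} traces this
coproduct back to an operad. His main result is that a 1-reduced operad $P$ of
finite type has Hopf algebras $H_P$ and $\bar H_P$ whose characters and dual
primitive elements are expressed by composition in $P$
\cite[Theorems 3.4, 3.9, 3.11]{vdL}, and that one particle irreducible graphs
yield the Connes-Kreimer Hopf algebra in this way \cite[Theorem 5.4]{vdL}.
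This paper proves all four theorems under their original hypotheses.

Section \ref{Sec:constructions} treats the general construction. It rests on
Lemma \ref{Lm:norm}: if $Nc$ is the sum of all renumberings of $c$, then
\[
\Delta(Nc)=\sum_{\pi}N(c/\pi)\otimes\prod_{B\in\pi}N(c|B),
\]
where $\pi$ runs over set partitions. Thus the invariants generate a Hopf
algebra. The group and Lie algebra axioms, and the passage to coinvariants,
are inherited from convolution and need no separate verification.

Section \ref{Sec:graphs} turns to graphs. There the displayed formula is the
Connes-Kreimer coproduct term by term, so $N$ itself is the required
isomorphism. No Lie algebras are compared and no automorphisms are counted.

\subsection{Earlier work}

The proof in \cite{vdL} refers to its author's thesis for the bialgebras and
to Kapranov-Manin \cite{KM} for the Lie algebras. It uses the Milnor-Moore
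theorem for the enveloping algebra, and again, together with
\cite[Theorem 2]{CK}, for graphs. Foissy \cite{Fo} reaches the general results
through brace algebras and the Guin-Oudom construction.
G\'alvez-Carrillo, Kaufmann and Tonks \cite{GKT} obtain such Hopf algebras as
quotients of bialgebras, and approach graphs through Feynman categories.
None of these inputs is used below.

The closest relative of Lemma \ref{Lm:norm} is a theorem of Chapoton-Livernet
\cite[Theorem 5.4]{CL} on basic set operads, proved by counting orbits of
automorphism groups on two auxiliary sets. Our lemma holds for linear
(co)operads, which matters because a composite of graphs is a sum. Formulae
indexed by set partitions are taken as definitions by M\'endez-Liendo
\cite{ML} and Loday-Nikolov \cite{LN}. The latter also describe operads of
numbered graphs by contraction, as we do. The bijection in Lemma
\ref{Lm:norm} is the familiar one behind composition of exponential generating
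series (cf.\ Joyal \cite{Jo}), and $N$ is the norm map that Aguiar-Mahajan
\cite{AM} use to compare Fock functors.

The other steps are standard, and we claim no novelty for them. They are the
checks of coassociativity and of the product of characters (cf.\
\cite{vdL,Fr}), Takeuchi's series for the antipode \cite{Ta}, and a
triangularity argument from the theory of formal groups (cf.\ Serre
\cite{Se}). Each is proved in full where it occurs.

\section{Preliminaries}

The ground field $k$ has characteristic zero, and $[n]=\{1,\ldots,n\}$. We
read $\sigma\in S_n$ as the word $\sigma(1)\ldots\sigma(n)$, that is, as an
ordering of $[n]$. The tensor and symmetric algebras on $V$ are $TV$ and $SV$.
For a graded space, $H^*$ means the graded dual. Convolution is written $*$.

\subsection{Operads}

A 1-reduced non-symmetric cooperad $C$ consists of spaces $C(n)$, $n\geq1$,
with $C(1)=ke$, and of a map
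\[
\gamma^*_{\nn}:C(n)\longrightarrow C(r)\otimes C(n_1)\otimes\ldots\otimes C(n_r)
\]
for each sequence $\nn=(n_1,\ldots,n_r)$ of positive integers with sum $n$.
We abbreviate $\sum_{\nn}\gamma^*_{\nn}(c)$ to
$\sum c_0\otimes c_1\otimes\ldots\otimes c_r$. The axioms are
\begin{equation}\label{eq:counit}
\gamma^*_{(n)}(c)=e\otimes c,\qquad
\gamma^*_{(1,\ldots,1)}(c)=c\otimes e\otimes\ldots\otimes e,
\end{equation}
and coassociativity, which says that decomposing $c_0$ has the same result as
decomposing each of $c_1,\ldots,c_r$:
\begin{equation}\label{eq:coass}
\begin{split}
&\sum c_{00}\otimes(c_{01}\otimes\ldots\otimes c_{0s})
 \otimes(c_1\otimes\ldots\otimes c_r)\\
&\quad=\sum c_0\otimes(c_{10}\otimes\ldots\otimes c_{r0})
 \otimes(c_{11}\otimes\ldots\otimes c_{1s_1}\otimes\ldots\otimes c_{rs_r}).
\end{split}
\end{equation}

In a (symmetric) cooperad each $C(n)$ is moreover a right $S_n$-module,
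subject to the following condition. Given $\alpha\in S_r$ and
$\sigma_i\in S_{n_i}$, cut the word $1\,2\ldots n$ into intervals of lengths
$n_1,\ldots,n_r$, reorder the $i$-th interval by $\sigma_i$, and list the
intervals in the order $\alpha$. Call the resulting word
$\omega=\omega(\alpha;\sigma_1,\ldots,\sigma_r)$. If
$\gamma^*_{\nn}(c)=\sum a\otimes b_1\otimes\ldots\otimes b_r$, then
\begin{equation}\label{eq:equiv}
\gamma^*_{(n_{\alpha(1)},\ldots,n_{\alpha(r)})}(c\omega)
=\sum a\alpha\otimes b_{\alpha(1)}\sigma_{\alpha(1)}\otimes\ldots\otimes
b_{\alpha(r)}\sigma_{\alpha(r)}.
\end{equation}

Transposing these axioms gives those of an operad. In particular, a 1-reduced
operad $P$ of finite type (all $P(n)$ finite dimensional) is the dual of the
cooperad $C=P^*$, with $\langle e,\id\rangle=1$,
$\langle c\sigma,p\sigma\rangle=\langle c,p\rangle$ and
\begin{equation}\label{eq:dual}
\langle c,p(q_1,\ldots,q_r)\rangle
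=\sum\langle c_0,p\rangle\langle c_1,q_1\rangle\cdots\langle c_r,q_r\rangle .
\end{equation}
Different arities pair to zero. We write
$p\circ_iq=p(\id,\ldots,q,\ldots,\id)$, with $q$ in place $i$. The invariants
$C(n)^{S_n}$ form the annihilator of the elements $p-p\sigma$. Their dual is
therefore the space of coinvariants $P(n)_{S_n}$, and restriction of linear
forms is the quotient map $P(n)\longrightarrow P(n)_{S_n}$.

\subsection{Graphs}

Graphs are finite and non-empty. They may have multiple edges and unlabelled
legs, but no edge joins a vertex to itself. The valence of a vertex counts the
half-edges at it, legs included. A numbered graph is a graph with vertex set
$[n]$, up to isomorphisms that fix every vertex. Vertex $i$ of $\eta\sigma$ is
vertex $\sigma(i)$ of $\eta$.

For a non-empty set $B$ of vertices, $\eta|B$ consists of $B$ and all edges
within $B$, and the other half-edges at $B$ are its legs. For a partition
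$\pi$ of the vertices, $\eta/\pi$ arises by deleting all edges within blocks
and merging each block into one vertex.

\section{Constructions on cooperads}\label{Sec:constructions}

\subsection{The coproduct}

\begin{Df}
For a 1-reduced non-symmetric cooperad $C$, give $C(n)$ degree $n-1$ and put
\[
V=\bigoplus_{n\geq2}C(n),\qquad H_C=TV,\qquad A_C=SV.
\]
In both algebras identify $e$ with $1$. Let $\eps$ be the projection onto
degree zero, and let $\Delta$ be the algebra morphism given on $V$ by
\begin{equation}\label{eq:Delta}
\Delta(c)=\sum c_0\otimes c_1\cdots c_r .
\end{equation}
This formula holds for $c=e$ as well. If $C$ is symmetric, put
\[
\bar V=\bigoplus_{n\geq2}C(n)^{S_n},\qquad \bar H_C=S\bar V\subset A_C .
\]
The algebras $H_C$ and $\bar H_C$ are the pointed tensor and symmetric
algebras of \cite{vdL}.
\end{Df}

Suppose that $C$ is symmetric, and set $Nc=\sum_{\sigma\in S_n}c\sigma$ for
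$c\in C(n)$. Since $n!$ is invertible, $N$ maps $C(n)$ onto $C(n)^{S_n}$. Let
$\pi$ be a partition of $[n]$, with blocks $B_1,\ldots,B_r$ ordered by their
least elements. Let $\tau_\pi$ be the word that lists these blocks in turn,
each in increasing order. We use the notation
\[
\gamma^*_{(|B_1|,\ldots,|B_r|)}(c\tau_\pi)
=(c/\pi)\otimes(c|B_1)\otimes\ldots\otimes(c|B_r),
\]
in which a sum of simple tensors is understood.

\begin{Lm}\label{Lm:norm}
For $c\in C(n)$ one has, in $A_C\otimes A_C$,
\begin{equation}\label{eq:norm}
\Delta(Nc)=\sum_{\pi}N(c/\pi)\otimes\prod_{B\in\pi}N(c|B),
\end{equation}
where $\pi$ runs over the partitions of $[n]$.
\end{Lm}

\begin{Pf}
By (\ref{eq:Delta}), the left hand side has a term for each pair
$(\sigma,\nn)$, obtained by multiplying the last $r$ factors of
$\gamma^*_{\nn}(c\sigma)$. Such a pair is an ordering of $[n]$ cut into
consecutive non-empty pieces. Equivalently, it is a partition $\pi$, an
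ordering $\alpha$ of its blocks, and an ordering $\sigma_i$ of each block
$B_i$. In formulae,
\[
\sigma=\tau_\pi\,\omega(\alpha;\sigma_1,\ldots,\sigma_r),\qquad
\nn=(|B_{\alpha(1)}|,\ldots,|B_{\alpha(r)}|).
\]
Apply (\ref{eq:equiv}) to $c\tau_\pi$. As $A_C$ is commutative, the term equals
$(c/\pi)\alpha\otimes\prod_i(c|B_i)\sigma_i$. Now sum over $\alpha$ and the
$\sigma_i$, which vary independently.
\end{Pf}

\subsection{Hopf algebras}

\begin{Tm}\label{Tm:Hopf}
The assignment $C\longmapsto H_C$ is a functor from 1-reduced non-symmetric
cooperads to graded connected Hopf algebras. The assignment
$C\longmapsto\bar H_C$ is a functor from 1-reduced cooperads to commutative
graded connected Hopf algebras, and $\bar H_C$ is a Hopf subalgebra of $A_C$.
\end{Tm}

\begin{Pf}
Work in $H_C$ or in $A_C$. The map $\Delta$ preserves degree, because
$(r-1)+\sum_i(n_i-1)=n-1$. The coalgebra axioms equate algebra morphisms, so
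it is enough to test them on $c\in V$. The counit axiom is (\ref{eq:counit}).
Multiplying out each bracket in (\ref{eq:coass}) gives
$(\Delta\otimes\id)\Delta(c)=(\id\otimes\Delta)\Delta(c)$. Hence $H_C$ and
$A_C$ are graded bialgebras. In the symmetric case the elements $Nc$ generate
$\bar H_C$, which is thus a sub-bialgebra of $A_C$ by (\ref{eq:norm}).

Each of the three bialgebras equals $k$ in degree zero. So $u=1\eps-\id$
vanishes in degree zero, and $u^{*j}$ vanishes in degrees below $j$. The
series $\sum_{j\geq0}u^{*j}$ is therefore finite in each degree. It is a
two-sided convolution inverse of $\id=1\eps-u$, that is, an antipode.

A morphism of cooperads preserves $e$, $\gamma^*$ and, in the symmetric case,
invariants. This gives functoriality.
\end{Pf}

In the rest of this section $P$ is a 1-reduced non-symmetric operad of finite
type, assumed symmetric in every statement about objects with a bar. We take
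$C=P^*$ and write $H_P$, $A_P$, $\bar H_P$ for its Hopf algebras. A linear
form $f$ on $H_P$ or $A_P$ restricts on $C(n)$ to an element $f_n\in P(n)$. A
linear form on $\bar H_P$ likewise has components in $P(n)_{S_n}$.

\subsection{Groups}

\begin{Df}
Let $G_P$ be the set of formal series $\sum_{n\geq1}p_n$ with $p_n\in P(n)$
and $p_1=\id$, equipped with the product
\[
\Big(\sum_rp_r\Big)\circ\Big(\sum_nq_n\Big)
=\sum_{r,n_1,\ldots,n_r}p_r(q_{n_1},\ldots,q_{n_r}).
\]
Let $\bar G_P$ be the image of $G_P$ in $\prod_nP(n)_{S_n}$.
\end{Df}

\begin{Tm}\label{Tm:group}
The product $\circ$ descends to $\bar G_P$. Both $G_P$ and $\bar G_P$ are
groups, isomorphic to the character groups of $H_P$ and $\bar H_P$
respectively.
\end{Tm}

\begin{Pf}
A character of a free algebra, commutative or not, is an arbitrary linear form
on the generators. Thus $f\longmapsto\sum f_n$ identifies the characters of
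$H_P$, and those of $A_P$, with $G_P$. It identifies those of $\bar H_P$ with
$\bar G_P$. For characters $f,g$ of $H_P$ or $A_P$, Equations (\ref{eq:Delta})
and (\ref{eq:dual}) give
\[
(f*g)(c)=\sum f(c_0)g(c_1)\cdots g(c_r)
=\Big\langle c,\Big(\sum f_r\Big)\circ\Big(\sum g_n\Big)\Big\rangle .
\]
So $\circ$ is convolution, under which the characters of a Hopf algebra form a
group. Restriction from $A_P$ to the Hopf subalgebra $\bar H_P$ preserves
convolution, and on components it is the surjection
$G_P\longrightarrow\bar G_P$. Hence $\circ$ descends, and becomes the product
of characters of $\bar H_P$.
\end{Pf}

\subsection{Lie algebras}

\begin{Df}
Put $L_P=\bigoplus_{n\geq2}P(n)$ and $\bar L_P=\bigoplus_{n\geq2}P(n)_{S_n}$.
For $p\in P(r)$ and $q\in P(m)$ put
$[p,q]=\sum_{i=1}^rp\circ_iq-\sum_{j=1}^mq\circ_jp$.
\end{Df}

\begin{Tm}\label{Tm:Lie}
The bracket descends to $\bar L_P$. It makes $L_P$ and $\bar L_P$ the Lie
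algebras of primitive elements of $H_P^*$ and $\bar H_P^*$ respectively. The
induced map $U(\bar L_P)\longrightarrow\bar H_P^*$ is an isomorphism of Hopf
algebras.
\end{Tm}

\begin{Pf}
A form $f$ is primitive when $f(ab)=f(a)\eps(b)+\eps(a)f(b)$, that is, when it
vanishes on $1$ and on products of two or more generators. Taking components
therefore identifies the primitive elements of $H_P^*$ and of $A_P^*$ with
$L_P$, and those of $\bar H_P^*$ with $\bar L_P$. If $f,g$ correspond to
$p\in P(r)$ and $q\in P(m)$, then
\[
(f*g)(c)=\sum\sum_{i=1}^rf(c_0)\,\eps(c_1)\cdots g(c_i)\cdots\eps(c_r)
=\Big\langle c,\sum_{i=1}^rp\circ_iq\Big\rangle .
\]
So the primitive element $f*g-g*f$ corresponds to $[p,q]$. As for groups,
restriction from $A_P$ to $\bar H_P$ preserves convolution and is the
surjection $L_P\longrightarrow\bar L_P$. This proves the first two assertions.

Choose a homogeneous basis $x_1,x_2,\ldots$ of $\bar V$, with dual basis
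$\xi_1,\xi_2,\ldots$ of $\bar L_P$. For a non-decreasing sequence
$I=(i_1,\ldots,i_r)$ put $x_I=x_{i_1}\cdots x_{i_r}$ and
$\xi_I=\xi_{i_1}*\cdots*\xi_{i_r}$. The $x_I$ form a basis of $\bar H_P$. Let
$J=(j_1,\ldots,j_s)$ be a second such sequence. Since the $\xi_i$ are
primitive,
\[
\xi_I(x_J)=\sum_{h:[r]\to[s]}\ \prod_{b=1}^s\xi_{I_b}(x_{j_b}),
\]
where $I_b$ is the subsequence of $I$ in the positions $h^{-1}(b)$. Only
surjective $h$ contribute, as $\xi_\emptyset=\eps$ kills every $x_j$. The sum
thus vanishes for $r<s$. For $r=s$ it vanishes unless $I=J$, and then it is a
positive integer. In each degree the finite square matrix $(\xi_I(x_J))$,
ordered by length, is therefore triangular and invertible. So the $\xi_I$ form
a basis of $\bar H_P^*$.

The ordered monomials in the $\xi_i$ span $U(\bar L_P)$, since exchanging two
adjacent factors changes a monomial by shorter ones. The Hopf algebra morphism
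$U(\bar L_P)\longrightarrow\bar H_P^*$ carries this spanning family to the
basis $(\xi_I)$, and is consequently bijective.
\end{Pf}

\section{Operads of graphs}\label{Sec:graphs}

\subsection{The operad $\Gamma_{PI}$}

Call a graph \emph{irreducible} (short for one particle irreducible) if it has
at least two vertices and at least two legs, all its valences are 2 or 3, and
it is connected and stays so when any one edge is deleted. As in \cite{vdL},
one-vertex graphs will play the role of the unit.

\begin{Df}
Let $\Gamma_{PI}(1)=k\,\id$, and for $n\geq2$ let $\Gamma_{PI}(n)$ have the
irreducible numbered graphs on $[n]$ as a basis. The bound on valences makes
this basis finite. To insert $\zeta$ at vertex $i$ of $\eta$, replace that
vertex by $\zeta$ along a bijection between its half-edges and the legs of
$\zeta$, and put the ordered vertices of $\zeta$ in place of $i$ in the
numbering. Define $\eta\circ_i\zeta$ as the sum of the distinct numbered
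graphs so obtained (cf.\ \cite[Definitions 5.1, 5.3]{vdL}).
\end{Df}

Let $C(n)=\Gamma_{PI}(n)^*$. We let every numbered graph stand for an element
of $C$: its dual basis vector if it is irreducible, $e$ if it has one vertex,
and $0$ otherwise.

\begin{Lm}\label{Lm:graphs}
The operations $\circ_i$ make $\Gamma_{PI}$ an operad. Its dual has
cocomposition
\begin{equation}\label{eq:graphs}
\gamma^*_{\nn}(\theta)
=(\theta/\pi)\otimes(\theta|B_1)\otimes\ldots\otimes(\theta|B_r),
\end{equation}
where $\pi$ cuts $[n]$ into consecutive intervals $B_1,\ldots,B_r$ of lengths
$n_1,\ldots,n_r$.
\end{Lm}

\begin{Pf}
We first show that $\theta\neq0$ in $C$ whenever the right hand side of
(\ref{eq:graphs}) is non-zero. This is clear for $r=1$, so let $r\geq2$. The
graph $\theta$ has the legs of $\theta/\pi$. Each vertex has its valence in
some irreducible $\theta|B_i$, or in $\theta/\pi$ if it is a block by itself.
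The blocks and the quotient are connected, and remain so after any one edge of
$\theta$ is deleted. The same then holds for $\theta$, which is thus
irreducible.

Define $\gamma^*$ on basis vectors by (\ref{eq:graphs}). By the above, the
formula is then valid for every numbered graph. It visibly satisfies
(\ref{eq:counit}), and it satisfies (\ref{eq:equiv}) because restriction and
contraction commute with renumbering. Both sides of (\ref{eq:coass}) are sums
over pairs of interval partitions, with $\pi$ refining $\rho$. Their terms
agree, since
\[
(\theta/\pi)/\rho=\theta/\rho,\qquad
(\theta/\pi)|D=(\theta|D)/\pi,\qquad
\theta|B=(\theta|D)|B
\]
for blocks $B\in\pi$ and $D\in\rho$ with $B\subset D$. Here $\pi$, $\rho$ and
$D$ also denote the partitions and subsets that they induce. Hence $C$ is a
cooperad.

In the dual operad, the coefficient of an irreducible $\theta$ in
$\eta\circ_i\zeta$ is $1$ if $\theta/\pi=\eta$ and $\theta|B_i=\zeta$, and $0$
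otherwise, where all blocks of $\pi$ except $B_i$ are singletons. These two
equations say exactly that $\theta$ is an insertion of $\zeta$ at vertex $i$
of $\eta$. Every such insertion is irreducible by the first paragraph, so we
recover the operations of the definition.
\end{Pf}

\subsection{The Connes-Kreimer Hopf algebra of graphs}

\begin{Df}
Following \cite{vdL}, let $\HCK$ be the polynomial algebra on the isomorphism
classes $\bar\eta$ of irreducible graphs. Its counit kills the generators, and
its coproduct is the algebra morphism with
\begin{equation}\label{eq:CK}
\Delta(\bar\eta)=\sum_Z\overline{\eta/Z}\otimes\prod_{\zeta\in Z}\bar\zeta .
\end{equation}
Here $Z$ is a possibly empty set of vertex-disjoint irreducible subgraphs of
$\eta$, each keeping all half-edges at its vertices, and $\eta/Z$ arises by
contracting each of them to a point. The term of $Z=\{\eta\}$ is
$1\otimes\bar\eta$. Any other $Z$ occurs when its left factor is a generator,
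that is, when $\eta/Z$ is an irreducible graph.
\end{Df}

\begin{Tm}\label{Tm:CK}
The map $\bar\eta\longmapsto N\eta$, where $\eta$ is numbered in any way,
extends to an isomorphism of Hopf algebras
$\HCK\longrightarrow\bar H_{\Gamma_{PI}}$.
\end{Tm}

\begin{Pf}
The group $S_n$ permutes the basis of $C(n)$, and its orbits are the classes
$\bar\eta$. The element $N\eta$ depends only on the orbit, and is a positive
multiple of the orbit sum. These elements are thus a basis of $\bar V$, and we
have an isomorphism of algebras that preserves counits.

In a term of (\ref{eq:CK}), each $\zeta\in Z$ contains all edges of $\eta$
between its vertices, for an omitted edge would become a self-loop of
$\eta/Z$. So $Z$ consists of the $\eta|B$ for the non-singleton blocks $B$ of
a unique partition $\pi$, and $\eta/Z=\eta/\pi$. The partitions that occur are
those for which $\eta/\pi$ and all $\eta|B$ are non-zero in $C$. By
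(\ref{eq:graphs}) applied to $\eta\tau_\pi$, the symbols $\eta/\pi$ and
$\eta|B$ of Lemma \ref{Lm:norm} denote these same graphs. Our map therefore
carries (\ref{eq:CK}) to (\ref{eq:norm}), term by term. It preserves the
coproduct, and so $\HCK$ is a Hopf algebra isomorphic to
$\bar H_{\Gamma_{PI}}$.
\end{Pf}

Theorems \ref{Tm:group} and \ref{Tm:Lie} now give the following result. Its
second half describes the Lie algebra of graphs, which was an input to the
proof in \cite{vdL}.

\begin{Cr}
The character group of $\HCK$ is $\bar G_{\Gamma_{PI}}$, and its graded dual
is $U(\bar L_{\Gamma_{PI}})$.
\end{Cr}

\begin{Rm}
The ratio of $N\eta$ to the orbit sum is the order of the stabiliser of $\eta$
in $S_n$. This is the symmetry factor of \cite[Remark 5.5]{vdL}. The proof
uses only that it is non-zero.
\end{Rm}

\end{document}
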